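# A short proof of the finite gap Szegő theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Szegő's theorem for Jacobi matrices whose essential spectrum is a finite union of intervals. We integrate the logarithm of Carmona's approximation to the spectral measure against the equilibrium measure, and use that the spectrum separates the zeros of the orthogonal polynomials. No covering map, sum rule or auxiliary extremal problem is needed. Optimizing a parameter in the same inequality leads to a self-contained proof of Szegő asymptotics.

## 1. Results

Let $E=\bigcup_{j=1}^{\ell+1}[\alpha_j,\beta_j]$, where $\alpha_1<\beta_1<\dots<\beta_{\ell+1}$. Let $J$ be a bounded Jacobi matrix with parameters $a_n>0$, $b_n\in\mathbb R$ $(n\ge1)$ and $\sigma_{\rm ess}(J)=E$. Write $d\mu=w\,dx+d\mu_{\rm s}$ for its spectral measure and $\Lambda=\sigma(J)\setminus E$ for its eigenvalues outside $E$. The orthonormal polynomials satisfy
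$$xp_n=a_{n+1}p_{n+1}+b_{n+1}p_n+a_np_{n-1}.$$

Let $C$ be the capacity of $E$, $\rho(x)\,dx$ its equilibrium measure, and $g$ its Green function with pole at infinity. Then $g$ is continuous, vanishes exactly on $E$, and
$$\int\log|z-x|\,\rho(x)\,dx=g(z)+\log C\qquad(z\in\mathbb C).\tag{1}$$
Moreover, $\rho\asymp\operatorname{dist}(\cdot,\mathbb R\setminus E)^{-1/2}$ on $E$, and $g\asymp\operatorname{dist}(\cdot,E)^{1/2}$ on bounded subsets of $\mathbb R$; see [16, Ch. 5]. Unmarked integrals are with respect to $dx$. Put
$$W_n=\frac{a_1\cdots a_n}{C^n},\qquad B=\sum_{\lambda\in\Lambda}g(\lambda),\qquad S=\frac12\int_E\rho\log\frac w\rho .$$
The functions $\rho\log\rho$ and $\rho\log^+w$ are integrable. Therefore
$$B<\infty\iff\sum_{\lambda\in\Lambda}\operatorname{dist}(\lambda,E)^{1/2}<\infty,$$
$$S>-\infty\iff\int_E\operatorname{dist}(x,\mathbb R\setminus E)^{-1/2}\log w(x)\,dx>-\infty .$$

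**Theorem A.**

(a) If $S>-\infty$, then $\liminf\log W_n\ge S+B$.

(b) If $B<\infty$, then $\limsup\log W_n\le S+B+c$, where $c<\infty$ depends only on $E$ and $\|J\|$.

In particular, if $B<\infty$, then $S>-\infty$ if and only if $\limsup W_n>0$.

The last sentence is the main theorem of Christiansen, Simon and Zinchenko [7, Theorem 2.1]. The two inequalities also give the later form [8, Theorem 4.1]: any two of $S>-\infty$, $B<\infty$ and $\sup|\log W_n|<\infty$ imply the third.

We also prove the second main result of [7], its Theorem 2.2. For a two-sided Jacobi matrix $K$, let $m^+$ and $m^-$ be the $m$-functions of its restrictions to $\{1,2,\dots\}$ and $\{0,-1,\dots\}$. The *isospectral torus* $\mathcal T_E$ consists of those $K$ with $\sigma(K)=E$ that are reflectionless, meaning that $a_0(K)^2m^+\overline{m^-}=1$ a.e. on $E$; see [6, 16, 17]. As in [7], put $u(0;J)=e^{-B-S}$.

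**Theorem B.** Suppose $B<\infty$ and $S>-\infty$. There is an almost periodic element $\{\tilde a_n,\tilde b_n\}_{n\in\mathbb Z}$ of $\mathcal T_E$ whose restriction $\tilde J$ to $n\ge1$ satisfies the same hypotheses and has the following properties.

(a) $|a_n-\tilde a_n|+|b_n-\tilde b_n|\to0$.

(b) $\tilde W_n$ is almost periodic, and $W_n/\tilde W_n\to u(0;\tilde J)/u(0;J)$. Thus $W_n$ is asymptotically almost periodic.

(c) $p_n/\tilde p_n$ converges locally uniformly on $\overline{\mathbb C}\setminus(E\cup\mathcal Z)$. Here $\mathcal Z\subset[\alpha_1,\beta_{\ell+1}]$ is the set of points every neighborhood of which contains a zero of $\tilde p_n$ for infinitely many $n$.

The announcement [7] states (c) on all of $\mathbb C\setminus E$, whereas the full paper [8] proves it off $[\alpha_1,\beta_{\ell+1}]$. Some restriction in the gaps is necessary. Take $(a_n)=(1,2,1,2,\dots)$, $b_1=1$ and all other $b_n=0$. Then $E=[-3,-1]\cup[1,3]$, $\tilde a_n=a_n$ and $\tilde b_n=0$. The ratio $p_n(0)/\tilde p_n(0)$ alternates between $1$ and $\infty$.

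### Previous proofs

The implication from $S>-\infty$ and the asymptotics go back to Widom [19] and Aptekarev [3]. Peherstorfer and Yuditskii [13] allowed infinitely many eigenvalues. The converse implication, contained in Theorem A(b), was proved for spectra of periodic matrices by Damanik, Killip and Simon [10], and for all finite gap sets in [7, 8]. That proof uses the universal cover of $\overline{\mathbb C}\setminus E$, estimates for its Fuchsian group, step-by-step sum rules, and comparison with the isospectral torus. Christiansen [5] extended the theorem to Parreau–Widom sets.

The simplest earlier route to Theorem A that I know is that of Alpan and Zinchenko [2]. They majorize the $L^2$ problem by a weighted Chebyshev problem, approximate the weight by reciprocals of polynomials, and approximate the support by finite gap sets. They then apply [9, Theorem 2.8], which rests on the alternation theorem and on harmonic measures of auxiliary preimage sets. Their result also covers $L^p$ norms and Parreau–Widom sets, with an explicit constant.

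The earlier proofs of Theorem B use either Hardy spaces of character-automorphic functions [13], or Remling's theorem [14] together with the Jost isomorphism [6, 8].

### What is new

The contribution is the proofs.

- Theorem A(b) is obtained from $p_n$ and $p_{n-1}$ alone. It takes one computation and four short classical lemmas, all proved below. No trial polynomial or comparison operator is constructed, and neither $E$ nor $\Lambda$ is approximated.
- The same computation, with a free parameter, shows both that right limits are reflectionless and that $\log(p_n^2w)$ converges weakly along them (Proposition 5). This yields Theorem B without Remling's theorem, the Jost isomorphism, or automorphic function theory.

We use only textbook material: Gauss quadrature, the basic formulas for $m$-functions, Green functions and harmonic measure, and classical function theory.

The plan for A(b) is modeled on the entropy proof of Szegő's theorem on the circle [15, §2.3]. The Jensen argument for A(a) is that of [1, 2]. Identifying right limits through a character, as in §§3.4–3.5, follows the idea of [8].

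## 2. Proof of Theorem A

A *Herglotz function* is an analytic map of the upper half-plane $\mathbb C_+$ into itself. On $\mathbb R$ we use its a.e. boundary values. A *test function* is a real measurable $f$ with $|f|\le\text{const}\cdot\rho$. Test functions vanish off $E$ and belong to $L^{3/2}$. Put
$$Z_n=\sum_{p_n(t)=0}g(t),\qquad L_n=-\frac{a_np_{n-1}}{p_n}.$$
If $J_n$ is the upper left $n\times n$ block of $J$, Cramer's rule gives $L_n(z)=a_n^2\langle\delta_n,(J_n-z)^{-1}\delta_n\rangle$. So $L_n$ is Herglotz and $|L_n(i)|\le\|J\|^2$.

**Lemma 1 (zeros).** We have $\liminf Z_n\ge B$. For every $\delta>0$,
$$\sum_{p_n(t)=0,\ g(t)\le\delta}g(t)\ \le\sum_{\lambda\in\Lambda,\ g(\lambda)\le\delta}g(\lambda)+(2\ell+2)\delta.\tag{2}$$
In particular, $Z_n\le B+c$ with $c=c(E,\|J\|)$.

*Proof.* The zeros of $p_n$ are simple and lie in $[-\|J\|,\|J\|]$. The Gauss quadrature measures converge weakly to $\mu$. So every neighborhood of an eigenvalue contains a zero of $p_n$ for all large $n$, which gives $\liminf Z_n\ge B$.

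Strictly between two zeros $t<t'$ there is a point of $\sigma(J)$. Otherwise the polynomial $p_n^2/((x-t)(x-t'))$ would have positive $\mu$-integral, contrary to orthogonality.

By (1), $g$ is concave on each component of $\mathbb R\setminus E$. Hence $\{x\in\mathbb R:0<g(x)\le\delta\}$ splits into $2\ell+2$ intervals on which $g$ is monotone. In each interval, the zero with the largest value of $g$ contributes at most $\delta$. Match every other zero with an eigenvalue between it and the next zero in the direction of increasing $g$. This proves (2). For the last claim, take $\delta=\max_{[-\|J\|,\|J\|]}g$. ∎

A similar matching, for gaps of the support, appears in [2]. The next lemma is the Jacobi form of Carmona's formula [4]; see also [12].

**Lemma 2 (approximation).** For $h\in\mathbb C_+$, put
$$w_{n,h}=\frac{\operatorname{Im}h}{\pi\,|hp_n-a_np_{n-1}|^2}=\frac{\operatorname{Im}h}{\pi\,p_n^2\,|h+L_n|^2}.$$
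Then $w_{n,h}\,dx\to d\mu$ weakly.

*Proof.* The polynomial $A=hp_n-a_np_{n-1}=p_n(h+L_n)$ has no zero in the closed upper half-plane. Let $P$ be a real polynomial of degree at most $2n-2$. The function $-P/(p_nA)$ is $O(z^{-2})$ at infinity, and its imaginary part on $\mathbb R$ is $\pi Pw_{n,h}$. Its principal value integral is $\pi i$ times the sum of its residues at the zeros of $p_n$. Thus
$$\int Pw_{n,h}=\sum_{p_n(t)=0}\frac{P(t)}{a_np_n'(t)p_{n-1}(t)}=\int P\,d\mu$$
by Gauss quadrature [18, §3.4]. Since $\mu$ has compact support, convergence of moments implies weak convergence. ∎

**Lemma 3 (semicontinuity of entropy; cf. [11]).** Let finite positive measures $\nu_n$ converge weakly to $\nu$, and let $v_n,v$ be the densities of their absolutely continuous parts. For every test function $f\ge0$,
$$\limsup\int f\log v_n\le\int f\log v<\infty .$$

*Proof.* Cover $E$ by finitely many disjoint intervals $I$ of length at most $1/k$ whose endpoints are not atoms of $\nu$. Put $f(I)=\int_If$, and discard the intervals with $f(I)=0$. Let $r_k=\nu(I)/f(I)$ on $I$. By Jensen's inequality,
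$$\int f\log\frac{v_n}f\le\sum_If(I)\log\frac{\nu_n(I)}{f(I)}\ \xrightarrow[n\to\infty]{}\ \int f\log r_k .$$
By Lebesgue differentiation, $r_k\to v/f$ a.e. on $\{f>0\}$. Since $\int fr_k\le\nu(\mathbb R)$, the functions $\log^+r_k$ are uniformly integrable with respect to $f\,dx$. Applying Fatou's lemma to the negative parts, we get
$$\limsup_k\int f\log r_k\le\int f\log(v/f)<\infty.$$
Now add the finite number $\int f\log f$. ∎

**Lemma 4 (Kolmogorov's inequality).** Let $H$ and $H_n$ be Herglotz functions.

(a) $\int\rho\,\bigl|\log|H|\bigr|\le c(E)\,\bigl(|H(i)|+|H(i)|^{-1}\bigr)$.

(b) If $H_n\to H$ pointwise on $\mathbb C_+$, then $\int f\log|H_n|\to\int f\log|H|$ for every test function $f$.

*Proof.* Let $d\kappa=dx/(\pi(1+x^2))$. The positive harmonic functions $\sqrt2\operatorname{Re}\bigl[(-iH)^{\pm1/2}\bigr]$ dominate $|H|^{\pm1/2}$. Hence
$$\int|H|^{\pm1/2}\,d\kappa\le\sqrt2\,|H(i)|^{\pm1/2}.$$
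This bounds $\log|H|$ in $L^3(\kappa)$, and Hölder's inequality gives (a).

The same domination gives $\bigl|\log|H|\bigr|^3$ a harmonic majorant. So $\log|H|$ is the Poisson integral of its boundary values. In (b), the sequence $\log|H_n|$ is bounded in $L^3(\kappa)$. Every weak limit point has the same Poisson integral as $\log|H|$, and therefore equals it. ∎

Part (b) is needed only for Theorem B.

**Proof of Theorem A.** The leading coefficient of $p_n$ is $(a_1\cdots a_n)^{-1}$, so (1) gives
$$\int\rho\log|p_n|=Z_n-\log W_n .$$

(a) Since $\int p_n^2w\le1$, Jensen's inequality gives
$$0\ge\frac12\int\rho\log\frac{p_n^2w}{\rho}=S+Z_n-\log W_n .$$
Now use $\liminf Z_n\ge B$.

(b) We have $1\le|i+L_n(i)|\le1+\|J\|^2$. By Lemmas 1 and 4(a),
$$\begin{aligned}\frac12\int\rho\log\frac{w_{n,i}}{\rho}&=\log W_n-Z_n-\int\rho\log|i+L_n|-\frac12\int\rho\log(\pi\rho)\\&\ge\log W_n-B-c .\end{aligned}$$
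By Lemmas 2 and 3, the upper limit of the left side is at most $S$. ∎

## 3. Proof of Theorem B

Assume $B<\infty$ and $S>-\infty$. By Theorem A, $W_n$ and $a_n=CW_n/W_{n-1}$ are bounded above and away from zero.

Call a sequence of indices $n\to\infty$ *good* if $a_{n+k}$ and $b_{n+k}$ converge along it for every $k\in\mathbb Z$. The limits form a two-sided Jacobi matrix $K$, called a *right limit*. Every sequence tending to infinity has a good subsequence. Translating finitely supported approximate eigenvectors of $K$ shows that $\sigma(K)\subset E$.

Put
$$q_n(z)=\int\frac{p_n(x)\,d\mu(x)}{x-z},\qquad G_n=p_nq_n,\qquad R_n=\frac{a_nq_{n-1}}{q_n}.$$
Orthogonality and constancy of the Wronskian give
$$p_kq_n=\int\frac{p_k(x)p_n(x)\,d\mu(x)}{x-z}\quad(k\le n),\qquad (L_n+R_n)G_n=-1.\tag{3}$$
Also $R_n=-1/m_n=z-b_{n+1}+a_{n+1}^2m_{n+1}$, where $m_n$ is the $m$-function of $J$ with its first $n$ rows and columns removed.

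Along a good sequence, the representing measures of the Herglotz functions $L_n,R_n,G_n$ converge weakly, because their moments converge. On $\mathbb C_+$,
$$L_n\to L=a_0(K)^2m^-,\qquad R_n\to R=-\frac1{m^+},$$
$$G_n\to G=\frac{-1}{L+R}=\langle\delta_1,(K-z)^{-1}\delta_1\rangle .$$
The reflectionless condition reads $R=-\overline L$ a.e. on $E$.

### 3.1. Optimizing over $h$

**Proposition 5.** Along a good sequence, $K\in\mathcal T_E$, and for every test function $f$,
$$\int f\log(2\pi p_n^2w)\to\int f\log|G| .$$

*Proof.* We may assume $f\ge0$. Put
$$I_n(f)=\int f\log(\pi p_n^2w),\qquad \psi_h=\log\frac{\operatorname{Im}h}{|h+L|^2}.$$
For $h\in\mathbb C_+$, the definition of $w_{n,h}$ gives
$$I_n(f)=\int f\log\frac{\operatorname{Im}h}{|h+L_n|^2}+\int f\log w-\int f\log w_{n,h}.$$
All terms are finite, since $S>-\infty$. By Lemmas 2, 3 and 4(b),
$$\liminf I_n(f)\ge\int f\psi_h .\tag{4}$$

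Since $|h+L|^2=|h+\overline L|^2+4\operatorname{Im}h\operatorname{Im}L$, we have
$$\psi:=\sup_{h\in\mathbb C_+}\psi_h=\log\frac1{4\operatorname{Im}L}\in(-\infty,\infty].$$
Where $\psi$ is finite, the only maximizer is $h=-\overline L$.

Let $h_1,h_2,\dots$ be dense in $\mathbb C_+$. Partition $E$ according to which of $\psi_{h_1},\dots,\psi_{h_N}$ is largest. Apply (4) to the restriction of $f$ to each piece, and add. Letting $N\to\infty$, monotone convergence gives
$$\liminf I_n(f)\ge\int f\psi>-\infty .\tag{5}$$

On the other hand, $L_n$ is real on $\mathbb R$. So (3) gives $\pi p_n^2w=\operatorname{Im}G_n=\operatorname{Im}R_n/|R_n+L_n|^2$ a.e. Apply Lemma 3 to the numerator and Lemma 4(b) to the denominator:
$$\limsup I_n(f)\le\int f\log\frac{\operatorname{Im}R}{|R+L|^2}<\infty .\tag{6}$$

The logarithm in (6) is at most $\psi$. Taking $f=\rho$ in (5) and (6), we see that the two are finite and equal a.e. on $E$. Hence $\operatorname{Im}L>0$, $R=-\overline L$ and $G=i/(2\operatorname{Im}L)$ a.e. on $E$. In particular $\sigma(K)=E$ and $K\in\mathcal T_E$. Finally, (5) and (6) give $I_n(f)\to\int f\psi=\int f\log(|G|/2)$. ∎

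We record the usual consequences. Let $\Delta=\prod_j(z-\alpha_j)(z-\beta_j)$, and take $\sqrt\Delta$ analytic off $E$ with $\sqrt\Delta\sim z^{\ell+1}$.

The function $G$ is positive to the left of $E$, negative to the right of $E$, and strictly increasing in each gap. So there are $x_j\in[\beta_j,\alpha_{j+1}]$ with $G<0$ on $(\beta_j,x_j)$ and $G>0$ on $(x_j,\alpha_{j+1})$. Then
$$G=-\frac{\Pi}{\sqrt\Delta},\qquad\Pi(z)=\prod_{j=1}^\ell(z-x_j).\tag{7}$$
Indeed, the arguments of the two sides are bounded harmonic functions on $\mathbb C_+$ with the same boundary values a.e., and both sides are asymptotic to $-1/z$.

The representing measures of $L$ and $R$ are positive and add up to that of $\sqrt\Delta/\Pi$. So $L$ and $R$ are analytic on $\mathbb C\setminus E$, except possibly for simple poles at the $x_j$. Put $\varepsilon_j=1$ if $x_j\notin E$ is a pole of $L$, and $\varepsilon_j=-1$ otherwise.

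*The restriction of $K$ to $n\ge1$ satisfies the hypotheses of Theorem B.* Its $m$-function $-1/R$ has imaginary part $1/(2|G||R|^2)$ on $E$, whose logarithm is $\rho$-integrable by Lemma 4(a). It has finitely many poles off $E$, because on $\mathbb R\setminus E$ the function $R$ is strictly increasing between its finitely many poles.

### 3.2. The zeros outside $E$

**Lemma 6.** Let $\phi$ be continuous on $\mathbb R$, with $|\phi|\le\text{const}\cdot g$. Along a good sequence,
$$\sum_{p_n(t)=0}\phi(t)\to\sum_{\lambda\in\Lambda}\phi(\lambda)+\sum_{\varepsilon_j=1}\phi(x_j).$$

*Proof.* By (2), the zeros close to $E$ contribute uniformly little. It therefore suffices to count zeros near each $y\in\mathbb R\setminus E$. Put $\chi=1$ if $y\in\Lambda$, and $\chi=0$ otherwise. Let $N_n$ be the number of zeros of $p_n$ in a sufficiently small disc centered at $y$. We must show that eventually $N_n=\chi+1$ if $y$ is a pole of $L$, and $N_n=\chi$ otherwise.

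The functions $\hat q_n=(z-y)^\chi q_n$ are analytic near $y$. Consider the products
$$p_n\hat q_n,\qquad -a_np_{n-1}\hat q_n,\qquad a_np_n\hat q_{n-1}.$$
They equal $(z-y)^\chi$ times $G_n$, $L_nG_n$ and $R_nG_n=-1-L_nG_n$, respectively. By (3) and the Cauchy–Schwarz inequality, they are uniformly bounded near $y$. By Vitali's theorem, they converge uniformly near $y$ to $(z-y)^\chi$ times $G$, $LG$ and $RG$. These last three functions are analytic at $y$ and not identically zero.

Hurwitz's theorem, applied to the first two products, shows that eventually
$$N_{n-1}-N_n=\operatorname{ord}_yL,$$
where a simple pole has order $-1$. Since $LG+RG=-1$, one of the last two limits vanishes at $y$ to order exactly $\chi$. So eventually $\min(N_{n-1},N_n)\le\chi$. Equality holds because eigenvalues attract zeros, as in Lemma 1. These two relations give the claim. ∎

### 3.3. Asymptotics along a good sequence

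Let $\omega_z$ and $g(t,z)$ be the harmonic measure and the Green function of $\Omega=\overline{\mathbb C}\setminus E$, with $g(t,z)=0$ for $t\in E$. By Harnack's inequality, $\omega_z\le\text{const}\cdot\rho\,dx$, locally uniformly in $z\in\Omega$. By the maximum principle, $g(\cdot,z)\le\text{const}\cdot g$ on $\mathbb R$ for each $z\in\mathbb C_+$. We use the standard extension of (1),
$$\int\log|x-t|\,d\omega_z(x)=\log|z-t|-g(z)+g(t,z).\tag{8}$$

On $\mathbb C_+$ define
$$\Phi(z)=\frac1C\exp\int\log(z-x)\,\rho(x)\,dx,\qquad F_n=p_n\Phi^{-n}.$$
Then $|\Phi|=e^g$. The function $\Phi$ is real on $\mathbb R\setminus[\alpha_1,\beta_{\ell+1}]$. On the $j$th gap it has argument $\pi\theta_j$, where $\theta_j=\int_{\alpha_{j+1}}^\infty\rho$.

Let $U$ be the union of $\mathbb C_+$, the open discs with the gaps as diameters, and the exterior (including $\infty$) of the disc with diameter $[\alpha_1,\beta_{\ell+1}]$. By reflection, $F_n$ is analytic on $U$, with $|F_n|=|p_n|e^{-ng}$ and $F_n(\infty)=1/W_n$.

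Finally, put
$$\log u_J(z)=-\sum_{\lambda\in\Lambda}g(\lambda,z)-\frac12\int\log(2\pi w)\,d\omega_z,\qquad\gamma(z)=\sum_j\varepsilon_j\,g(x_j,z).$$
The function $\log u_J$ is harmonic on $\Omega\setminus\Lambda$, and $u_J(\infty)/u(0;J)$ depends only on $E$.

**Proposition 7.** Along a good sequence, $F_n$ converges locally uniformly on $U$ to a function $F$ with $F(\infty)>0$ and
$$|F|^2=u_J^2\,|G|\,e^{g-\gamma}\quad\text{on }\mathbb C_+.\tag{9}$$

*Proof.* By (8),
$$\log|F_n(z)|=\int\log|p_n|\,d\omega_z-\sum_{p_n(t)=0}g(t,z).$$
On $E$ we have $2\log^+|p_n|\le p_n^2w/\rho+|\log(w/\rho)|$. So $\int\rho\log^+|p_n|$ is bounded, and the $F_n$ are locally uniformly bounded on $U$.

For $z\in\mathbb C_+$, Proposition 5 and Lemma 6 give
$$2\log|F_n(z)|\to2\log u_J(z)+\int\log|G|\,d\omega_z-2\sum_{\varepsilon_j=1}g(x_j,z).$$
By (7) and (8), the integral equals $\log|G(z)|+g(z)+\sum_jg(x_j,z)$. Thus every limit point of $F_n$ satisfies (9). It is also positive at $\infty$, since $W_n$ is bounded. So there is only one limit point, and Montel's theorem completes the proof. ∎

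### 3.4. The limit depends only on $\lim n\theta$

Regard $\theta=(\theta_1,\dots,\theta_\ell)$ as a point of $(\mathbb R/\mathbb Z)^\ell$. The next lemma is the classical uniqueness argument of Jacobi inversion, reduced to Liouville's theorem.

**Lemma 8.** If $n\theta$ converges to the same point $\tau$ along two good sequences, then the corresponding limits $F$ and $F^*$ coincide.

*Proof.* Stars mark the objects belonging to the second sequence. On the $j$th gap, both $F$ and $F^*$ take values in $e^{-i\pi\tau_j}\mathbb R$. So the meromorphic function $T=F/F^*$ is real on $\mathbb R\setminus E$. Put $X=\Pi^*T$ and $Y=\Pi/T$. By (7) and (9),
$$XY=\Pi\Pi^*,\qquad|X|^2=|\Pi\Pi^*|e^{\gamma^*-\gamma},\qquad|Y|^2=|\Pi\Pi^*|e^{\gamma-\gamma^*}.$$
Since $|z-x_j|e^{g(x_j,z)}=O(1+|z|)$, both $X$ and $Y$ are $O((1+|z|)^\ell)$ throughout $\mathbb C_+$. In particular, they have no poles in the gaps.

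Let $z$ tend to an interior point $x$ of $E$. Then $\gamma,\gamma^*\to0$. Also $\Pi(x)\Pi^*(x)>0$, because $x_j$ and $x_j^*$ lie in the same closed gap. Hence $Y/\overline X=XY/|X|^2\to1$, and so $Y-\overline X\to0$.

Now $\sqrt\Delta$ is purely imaginary on $E$ and real on $\mathbb R\setminus E$. Therefore the imaginary parts of
$$X+Y\qquad\text{and}\qquad\frac{X-Y}{\sqrt\Delta}$$
tend to zero at every real point other than the endpoints of $E$. By reflection, both functions extend analytically to $\mathbb C$ minus these endpoints. Near an endpoint they grow at most like the inverse square root of the distance, so both are entire.

The second function is $O(1/|z|)$, so it vanishes. Thus $X=Y$ is entire and $\Pi\Pi^*=X^2$. The closed gaps are disjoint, so this forces $x_j=x_j^*$ for all $j$. Now $X=Y$ says that $T^2=1$, and $T(\infty)>0$ gives $T=1$. ∎

### 3.5. Conclusion

Let $\Theta$ be the closure of $\{n\theta:n\in\mathbb Z\}$. It is a compact group, and each of its points is a limit of $n\theta$ along some sequence $n\to+\infty$.

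By Proposition 7 and Lemma 8, for each $\tau\in\Theta$ there is a function $\mathcal F_\tau$ such that $F_n\to\mathcal F_\tau$ whenever $n\to\infty$ and $n\theta\to\tau$. A diagonal argument shows that $\tau\mapsto\mathcal F_\tau$ is continuous. By compactness, $F_n-\mathcal F_{n\theta}\to0$ locally uniformly on $U$. No $\mathcal F_\tau$ vanishes at $\infty$ or at $i$.

The Jacobi parameters are recovered from the $F_n$ by
$$a_n=C\,\frac{F_{n-1}(\infty)}{F_n(\infty)},\qquad b_{n+1}=i-\frac{a_{n+1}\Phi F_{n+1}+a_n\Phi^{-1}F_{n-1}}{F_n}\bigg|_{z=i}.$$
Define $\tilde a_n,\tilde b_n$ for $n\in\mathbb Z$ by the same formulas, with $\mathcal F_{n\theta}$ in place of $F_n$ and $\tilde a_n$ in place of $a_n$. These sequences are continuous functions of $n\theta$, hence almost periodic, and (a) holds. The sequence
$$\tilde W_n=\mathcal F_0(\infty)/\mathcal F_{n\theta}(\infty)$$
is almost periodic too.

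Along a sequence with $n\theta\to0$, we have $a_{n+k}\to\tilde a_k$ and $b_{n+k}\to\tilde b_k$. So $\{\tilde a_k,\tilde b_k\}$ is a right limit of $J$. By §3.1, it belongs to $\mathcal T_E$, and $\tilde J$ satisfies the hypotheses of Theorem B. Since $\tilde J$ is a compression of an operator with spectrum $E$, the zeros of $\tilde p_n$ lie in $[\alpha_1,\beta_{\ell+1}]$.

By (a), $J$ and $\tilde J$ have the same good sequences, with the same $G$ and $\gamma$. Apply Proposition 7 to both. The quotient $D=F/\tilde F$ of the limits is meromorphic on $U$, is positive at $\infty$, and has modulus $u_J/u_{\tilde J}$ on $\mathbb C_+$. Hence $D$ does not depend on the good sequence.

By Hurwitz's theorem, $\tilde F$ has no zero outside $\mathcal Z$. Therefore
$$p_n/\tilde p_n=F_n/\tilde F_n\to D$$
locally uniformly on $U\setminus\mathcal Z$. This holds along every good sequence, and so along the full sequence. Complex conjugation gives (c). At $\infty$ we obtain
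$$\frac{\tilde W_n}{W_n}\to\frac{u_J(\infty)}{u_{\tilde J}(\infty)}=\frac{u(0;J)}{u(0;\tilde J)},$$
which completes the proof of (b). ∎
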